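\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}


\begin{center}
\vspace{3cm}
{\Large Tachyon-free Melvin Backgrounds in Heterotic Theories}

\vspace{3cm}
{\bf Abstract}
\end{center}

We study the supersymmetric heterotic theories on the Kaluza-Klein Melvin background with
arbitrary magnetic parameter $q$ and arbitrary gauge holonomy, including the exchange of the
two $E_8$'s. The small radius limit is determined for every twist of finite order. The limits
are the nine ten-dimensional heterotic theories and cones ${\bf C}/\Z_N$. We show that, among
all $N$ and all gauge twists, exactly one cone has no tachyon: ${\bf C}/\Z_3$ with gauge group
$SU(9)\times SU(9)$. We also show that exactly five non-supersymmetric Melvin backgrounds are
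tachyon-free at every radius $R$. Two are the known interpolations with $qR=1$ to the
$SO(16)\times SO(16)$ theory. The other three have $qR=2/3$, and all of them end on the
$SU(9)\times SU(9)$ cone.

\newpage

\section{Introduction}

Breaking supersymmetry in string theory usually produces closed string tachyons. Many
tachyon-free models have been found, mostly by scanning orbifolds of low order. It is harder
to know when a list of such models is complete.

The Kaluza-Klein Melvin background is a good place to ask this question. It breaks
supersymmetry by a continuous parameter $q$, and its string spectrum is known exactly
\cite{RT}. It also connects supersymmetric theories with non-supersymmetric ones \cite{CG}.
For the heterotic theories this was shown by Suyama \cite{Suyama}. At the critical value
$qR=1$, with suitable Wilson lines, the $R\to0$ limit reproduces the partition functions of six
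of the seven non-supersymmetric theories in ten dimensions \cite{DH,list}. The $E_8$ theory
was left out, and the tachyons at other values of $qR$ were not analyzed.

Much is now known about the critical value. The interpolating models
\cite{IT,Blum} lie in one moduli space, which has been described by a Coxeter polyhedron
\cite{Fraiman}, and the maximal enhancements in eight dimensions have been classified
\cite{Honda}. The $E_8$ theory has been connected to the $E_8\times E_8$ theory through
compactifications of reduced rank \cite{reduced}.

Away from the critical value the results are less complete. For rational $qR$ the background
is a freely acting orbifold \cite{TU,Suyama2}. In Type II theories its $R\to0$ limit is a cone
${\bf C}/\Z_N$, which is always tachyonic \cite{TU}. Heterotic cones and their tachyons were
studied in \cite{cones}. In this case level matching can remove the tachyons. Font and
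Hern\'andez \cite{FH} determined the tachyon-free toroidal orbifolds of order $N\le5$, and
found a $T^2/\Z_3$ model with gauge group $SU(9)\times SU(9)$. The number of gauge twists grows
rapidly with $N$, and we know of no classification for general $N$, or for the Melvin
background at finite radius.

In this paper we allow any real $qR$ and any holonomy, and obtain the following results.

\begin{enumerate}
\item If the twist has finite order, the $R\to0$ limit is the orbifold by the largest
level-matched subgroup of the group which the twist generates. This extends
\cite{Suyama,TU}, and covers all seven non-supersymmetric theories.

\item Among these limits, only four are tachyon-free: the two supersymmetric theories, the
$SO(16)\times SO(16)$ theory, and the ${\bf C}/\Z_3$ cone with gauge group
$SU(9)\times SU(9)$. There is no bound on the order of the twist in this statement.

\item Exactly five non-supersymmetric Melvin backgrounds are tachyon-free for all $R$. They
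are listed in (\ref{five}). Here the twist is not assumed to have finite order.
\end{enumerate}

The second and the third are our main results. All statements refer to the tree-level
spectrum.

The plan is the following. Section 2 describes the background and recalls the known
tachyon-free models, and section 3 gives the mass spectrum. The three results are derived in
sections 4, 5 and 6, respectively. Open questions are collected in section 7. The two systems
of inequalities on which the classifications rest are solved in the appendices.

\section{Melvin background with holonomy}

The metric is
\begin{equation}
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+dr^2+r^2(d\varphi+q\,dy)^2+dy^2,\qquad y\sim y+2\pi R,
\end{equation}
with $\mu,\nu=0,\cdots,6$. We write $\theta=qR$, and always vary $R$ at fixed $\theta$. In
terms of the angle $\varphi+qy$, the background is flat space divided by the translation by
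$2\pi R$ combined with the twist
\begin{equation}
\gamma=(\theta,g).
\end{equation}
This is a rotation of a plane by $2\pi\theta$ together with a gauge transformation $g$.
Because of the fermions, $\theta$ has period 2. Its sign is reversed by a rotation involving
$x^6$. So we can take $0\le\theta\le1$, and supersymmetry is unbroken only at $\theta=0$.

The holonomy $g$ belongs to $Spin(32)/\Z_2$ or to $(E_8\times E_8)\rtimes\Z_2$. Let $\Lambda$
be the even self-dual lattice of the theory. We use the standard coordinates, in which
$((\frac12)^{16})$, respectively $((\frac12)^8)\in E_8$, is a lattice vector. Up to conjugation
there are two possibilities.

\vspace{2mm}
(i) {\it Inner holonomy.} $g$ multiplies a state with momentum $P\in\Lambda$ by
$e^{2\pi iP\cdot V}$. The Wilson line $V\in{\bf R}^{16}$ is defined modulo $\Lambda$ and the
Weyl group.

(ii) {\it Outer holonomy.} $g$ is the exchange $\sigma$ of the two $E_8$'s, combined with a
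Wilson line $V=(v;v)$. Indeed the conjugacy class of $\sigma\cdot(g_1,g_2)$ depends only on that
of $g_1g_2$, which has a square root in a maximal torus.
\vspace{2mm}

Two known orbifolds of flat space will be important. The twist with $\theta=1$ and $V=\delta$,
where
\begin{equation}
\delta=(1,0^7;1,0^7)\ \ \mbox{for }E_8\times E_8,\qquad
\delta=\left((\tfrac12)^8,0^8\right)\ \ \mbox{for }SO(32),
\label{delta}
\end{equation}
gives the $SO(16)\times SO(16)$ theory \cite{DH}. The minimal norm in $\delta+\Lambda$ is 2,
where norm means length squared. The twist of order three
\begin{equation}
\theta=\tfrac23,\qquad V=(W_0;W_0),\qquad W_0=\tfrac16\left(5,(-1)^6,1\right)
\label{su9}
\end{equation}
breaks $E_8\times E_8$ to $SU(9)\times SU(9)$. It is the twist of the $T^2/\Z_3$ model of
\cite{FH}. We call the corresponding orbifold of the plane the $SU(9)\times SU(9)$ cone.

\section{Mass spectrum}

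The worldsheet fields are free, and in the sector with winding number $w$ their boundary
conditions are twisted by $\gamma^w$ \cite{RT,Suyama}. We use the light-cone gauge with
bosonized fermions, as is usual for heterotic orbifolds \cite{DHVW}, and first take $g$ inner.

A state carries the gauge momentum $p=P+wV$ with $P\in\Lambda$, and a right-moving $SO(8)$
weight $r=(r_1,\cdots,r_4)$. For spacetime bosons $r$ is integral with odd sum, and for
fermions it is in a spinor class. Without the zero modes of $y$ and $x^\mu$, the energies are
\begin{align}
E_L&=\tfrac12p^2+N_L+\tfrac12\epsilon(1-\epsilon)-1,\label{EL}\\
E_R&=\tfrac12\left[(r_1+w\theta)^2+r_2^2+r_3^2+r_4^2\right]+N_R
      +\tfrac12\epsilon(1-\epsilon)-\tfrac12 .\label{ER}
\end{align}
Here $\epsilon\in[0,1)$ is congruent to $w\theta$ or to $-w\theta$ modulo 1, and the choice
does not matter.

The creation operators of the twisted complex boson carry a rotation charge $\ell$. It is $+1$
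for the left-movers with frequency in $\Z+w\theta$ and the right-movers with frequency in
$\Z-w\theta$, and $-1$ for those of the conjugate field. When $w\theta\in\Z$ the string can
move in the plane. Its momentum there adds the same arbitrarily small amount to $E_L$ and
$E_R$, and its orbital motion adds an arbitrary integer to $\ell$. In every case
$N_L-N_R-w\theta\ell$ is an integer. The total angular momentum is
\begin{equation}
j=r_1+w\theta-\ell .
\end{equation}

Let $\nu/R$ be the momentum along $y$. The seven-dimensional mass and the level-matching
condition are
\begin{equation}
\alpha'M^2=2(E_L+E_R)+\frac{\alpha'\nu^2}{R^2}+\frac{w^2R^2}{\alpha'},\qquad E_L-E_R=w\nu .
\label{mass}
\end{equation}
The identification requires that $e^{2\pi i\nu}$ be the eigenvalue of $\gamma$. This is
$e^{2\pi i(p\cdot V-\theta j)}$ times a vacuum phase. The exponent of the latter is linear in
$w$, since $\nu,p,j,w$ are all conserved, and it is fixed by demanding
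$E_L-E_R-\nu\in\Z$ at $w=1$. We find
\begin{equation}
\nu=n+p\cdot V-\theta j-\tfrac w2(V^2-\theta^2),\qquad n\in\Z .
\label{nu}
\end{equation}
At $\theta=0$ this is the usual formula \cite{NSW}. With (\ref{nu}), level matching becomes
\begin{equation}
wn=\tfrac12(P^2-r^2-1)+N_L-N_R-w\theta\ell .
\label{LM}
\end{equation}
The right-hand side is an integer. So every state of the sector $w=1$ is physical for one
value of $n$, while for $|w|>1$ there is a condition modulo $w$.

For an outer holonomy, we start from the CHL compactification \cite{CP} and turn on $\theta$
and $V$. For odd $w$, the eight bosons which are odd under $\sigma$ are anti-periodic. They add
$\frac12$ to $E_L$, and the gauge momentum is
\begin{equation}
p=\tfrac12(P'+2wv;\,P'+2wv),\qquad P'\in E_8 .
\label{outerp}
\end{equation}
For every $w$ one adds $s/2$ to (\ref{nu}), where $(-1)^s$ is the eigenvalue of $\sigma$. For
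odd $w$, $s$ is twice the left-moving weight at $V=\theta=0$, modulo 2.

Finally we list the right-moving states with negative energy. For fermions the bracket in
(\ref{ER}) is at least $\frac34+(\frac12-\epsilon)^2$, so that $E_R\ge0$. For bosons, $E_R<0$
requires
\begin{equation}
r=(r_1,0,0,0),\quad r_1\mbox{ odd},\quad \epsilon=|r_1+w\theta|<1,
\qquad\mbox{and then}\quad E_R=-\tfrac12(1-\epsilon)+N_R .
\label{neg}
\end{equation}

\section{Small radius limit}

\subsection{General twist}

Let $\gamma$ have finite order $N$, so that $N\theta\in2\Z$ and $NV\in\Lambda$. If $g$ is
outer, $N$ is even. The Melvin background is consistent whether or not $\gamma$ defines a
consistent orbifold. Define the integers
\begin{equation}
k=\tfrac12N^2(V^2-\theta^2),\qquad d=\gcd(k,N),\qquad w_0=N/d .
\end{equation}
From (\ref{nu}), the momenta in the sector $w$ satisfy
\begin{equation}
\nu\in\frac{wk}{N^2}+\frac1N\Z .
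\label{nuset}
\end{equation}

Consider the subgroup of order $d'$, generated by $\gamma^{N/d'}$. It is level-matched if
$d'(E_L-E_R)$ is an integer in the sector $w=N/d'$ \cite{DHVW}. Since
$E_L-E_R-w\nu\in\Z$, this says that $d'$ divides $k$. So the largest level-matched subgroup is
the $\Z_d$ generated by $\gamma^{w_0}$.

As $R\to0$, the states with $\nu\ne0$ become infinitely heavy, because $|\nu|\ge1/N^2$. By
(\ref{nuset}), $\nu=0$ is possible only for $w=w_0m$ with $m\in\Z$. The sectors $w$ and $w+N$
contain the same twisted states, and on a given state their values of $\nu$ differ by $k/N$
modulo 1. The multiples of $k/N$ modulo 1 are the multiples of $1/w_0$. Therefore a state
twisted by $\gamma^{w_0m}$ occurs with $\nu=0$ if and only if $w_0\nu\in\Z$, that is,
\begin{equation}
p\cdot V'-\theta'j-\tfrac m2(V'^2-\theta'^2)+\tfrac12w_0s\in\Z,\qquad
(\theta',V')=w_0(\theta,V),
\end{equation}
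with $s=0$ for an inner holonomy. This is precisely the projection in the $m$-th twisted
sector of the $\Z_d$ orbifold.

The winding numbers with which such a state occurs form one residue class modulo $Nw_0$. Its
mass is $M^2=4E_L/\alpha'+(wR/\alpha')^2$ with $E_L=E_R$. So each state of the orbifold has
exactly one Kaluza-Klein tower, on a dual circle of radius
\begin{equation}
\tilde R=\frac{\alpha'd}{N^2R}.
\end{equation}
We have shown that {\it the $R\to0$ limit has the spectrum of the orbifold of flat space by
$\gamma^{w_0}$}. Conversely, every level-matched cyclic orbifold of this form is a limit, with
$d=N$.

\subsection{Ten-dimensional theories}

Take $\theta=1$ and $N=2$. For an inner holonomy, $d=2$ exactly when $V^2$ is an integer. This
is the condition used in \cite{Suyama}, and it gives the six non-supersymmetric theories of
rank sixteen.

For $g=\sigma$ we have $k=-2$ and $d=2$. The limit is the orbifold by $(-1)^{F_s}\sigma$, where
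$F_s$ is the spacetime fermion number. This is the $E_8$ theory \cite{DH,list}. Its tachyon
comes from the ground states with odd $w$, which have $E_L=E_R=-\frac12$ and
$\alpha'M^2=w^2R^2/\alpha'-2$. The model at $\theta=1$ is the one studied in \cite{reduced}.
It is the critical Melvin background of the CHL theory, which realizes the relation between the
two theories suggested in \cite{Suyama}.

\section{Tachyons in the limit}

Let $G$ be a level-matched cyclic group of order $N$, generated by $\gamma=(\theta,g)$. The
states of the orbifold are the Melvin states with $\nu=0$. We now determine when none of them
is tachyonic.

\subsection{A Lorentzian lattice}

Suppose that $g$ is inner, and put $J=r_1-\ell$. For bosons, the charges $(P,J,n,w)$ fill the
lattice $\Lambda\oplus\Z^3$. From (\ref{nu}) we have
\begin{equation}
\nu=n+P\cdot V-J\theta+\tfrac w2(V^2-\theta^2),\qquad
p^2-j^2-2\nu w=P^2-J^2-2nw .
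\label{form}
\end{equation}
The last expression is a unimodular quadratic form of signature $(17,2)$. The condition
$\nu=0$ means orthogonality to the rational null direction $p=j=\nu=0$. If $\zeta$ is a
primitive lattice vector in this direction, then $\zeta^\perp/\Z\zeta$ is again unimodular.
Hence
\begin{equation}
L=\{(p;j)\ :\ \nu=0\},\qquad\mbox{with norm } p^2-j^2,
\end{equation}
is a unimodular lattice of signature $(16,1)$. There is only one such lattice, the odd lattice
$I_{16,1}$ \cite{CS}. All the dependence on $N$ and $V$ is now in the position of the
$j$-axis. Note from (\ref{form}) that the norm is congruent to $J$ modulo 2.

Two kinds of vectors in $L$ produce tachyons.

\vspace{2mm}
(a) {\it Norm 1 and $|j|<1$.} Here $J$ is odd. Take the state (\ref{neg}) with $r_1=J$,
$\ell=0$ and no oscillators. Then $\epsilon=|j|$ and $p^2=1+\epsilon^2$, so that
\begin{equation}
E_L=E_R=-\tfrac12(1-\epsilon)<0 .
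\end{equation}

(b) {\it Norm 0 and $0<j<\frac43$.} Here $J$ is even. Take $r_1=J-1$ and $\ell=-1$, so that
$\epsilon=|j-1|$ and $p^2=j^2$. For $j<1$, the charge $\ell$ is supplied by a left-moving
oscillator of frequency $\epsilon$, and for $j=1$ by the orbital motion. In both cases
$E_L=E_R=-\frac12(1-\epsilon)$. For $j>1$ it is supplied by a right-moving oscillator of
frequency $\epsilon$, and
\begin{equation}
E_L=E_R=-\tfrac12(1-3\epsilon)<0 .
\end{equation}
\vspace{1mm}

In appendix A we find all positions of the $j$-axis for which $I_{16,1}$ has no vector of type
(a) or (b). Up to automorphisms there are at most four. For three of them, $j$ is an integer on
all of $L$. For the fourth, the values of $j$ generate $\frac13\Z$, and the vectors of norm 2
with $j=0$ contain the root system $A_8\oplus A_8$. The proof uses Vinberg's fundamental
polyhedron \cite{Vinberg}. Such polyhedra were applied to the moduli spaces of
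non-supersymmetric circle compactifications in \cite{Fraiman,Parra}. Here a point of the
polyhedron represents a cone instead.

To interpret the four solutions, we note that the values of $j$ modulo 1 are exactly the
multiples of $\theta$. Indeed, $N$ divides $k$, so the last term of $\nu$ in (\ref{form}) lies
in $\frac wN\Z$. The remaining terms take every value in $\frac1N\Z$, so that every $w$ occurs
in $L$, unless $\gamma^{N/2}=(-1)^{F_s}$. In that case they take every value in $\frac2N\Z$,
and every even $w$ occurs. But then $k\equiv2$ mod 4, so $N/2$ is odd, and $2\theta$ generates
the same group as $\theta$ modulo 1.

For the first three solutions, therefore, $\theta$ is an integer and the orbifold is flat. It is
then one of the three tachyon-free theories in ten dimensions \cite{list}.

For the fourth, the subgroup $G_0$ which acts trivially on the plane has index three. The
orbifold by $G_0$ is a ten-dimensional theory. It has no tachyon, since a ten-dimensional tachyon
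would survive the remaining projection in a suitable partial wave. The vectors with $p^2=2$ and
$j=0$, combined with $r=(J,1,0,0)$, give gauge bosons of this theory which survive on the cone.
Neither $D_{16}$ nor $D_8\oplus D_8$ contains $A_8\oplus A_8$, so it is the $E_8\times E_8$
theory. The quotient $G/G_0$ acts on it with order three and preserves $SU(9)\times SU(9)$.
This fixes the twist to be (\ref{su9}).

\subsection{Outer twists}

Let $K\subset G$ consist of the elements whose rotation is trivial also on fermions. The group
$K$ acts only on the gauge degrees of freedom. Dividing by it gives a holomorphic theory with
$c=16$, which is again one of the two lattice theories \cite{DM}. We take the orbifold in two
steps, first by $K$ and then by $G/K$. If $G/K$ acts by an inner twist, the previous subsection
applies.

Otherwise $G/K$ has even order $2h$, and it has an outer generator with $\theta=1/h$ and
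$V=(v;v)$. The vector $\beta=2hv$ lies in $E_8$, and level matching requires
\begin{equation}
k=\beta^2-2\in2h\Z .
\end{equation}
Consider the sector $w=h$, which contains a right-moving state with $E_R=-\frac12$.

If $h$ is odd, (\ref{outerp}) with $P'=-\beta$ gives $p=0$ and $E_L=-\frac12$. If $h$ is even,
then $\beta^2\equiv2$ mod 4. Such a vector is congruent to a root $\alpha$ modulo $2E_8$
\cite{CS}. So the sector contains $p=\frac12(\alpha;\alpha)$, and again $E_L=-\frac12$. In both
cases $h\nu$ is an integer, and we can make $\nu=0$ by choosing the orbital angular momentum,
each unit of which shifts $\nu$ by $1/h$. These orbifolds are all tachyonic.

\vspace{2mm}
This completes the classification: {\it a tachyon-free orbifold of a supersymmetric heterotic
theory by a twist $(\theta,g)$ of any finite order is either flat or the $SU(9)\times SU(9)$
cone}. That this cone has no tachyon is known \cite{FH}, and is seen again in section 6.3. By
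section 4, a Melvin background with a twist of finite order is tachyon-free at all sufficiently
small $R$ if and only if its limit is one of these four theories.

The non-compactness of the plane matters here. Two tachyon-free $T^2/\Z_4$ models were also
found in \cite{FH}. In both, the sector $w=2$ contains vectors with $p^2=1$. The constant modes of
the corresponding tachyons are projected out, but on the cone other partial waves remain.

\section{Tachyons at finite radius}

A tachyon-free limit does not imply the absence of tachyons at finite $R$. For example,
$\theta=1$ and $V=0$ has a supersymmetric limit, but it has the tachyon of the thermal heterotic
string for $|R/\sqrt{\alpha'}-1|<1/\sqrt2$ \cite{AW}. In this section $\theta\in(0,1]$ and $g$
are arbitrary.

\subsection{A criterion}

The quantities $E_L$, $E_R$ and $\nu$ do not depend on $R$. From (\ref{mass}),
\begin{equation}
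\inf_R\ \alpha'M^2=2(E_L+E_R)+2|w\nu|=4\max(E_L,E_R).
\end{equation}
So the background is tachyon-free at every radius if and only if no physical state has both
$E_L<0$ and $E_R<0$.

\subsection{Low winding numbers}

We apply the criterion to states with $r=(-1,0,0,0)$. Define
\begin{equation}
\vartheta=\min(\theta,1-\theta),\qquad \tau=\vartheta(1-\vartheta)\le\tfrac14 .
\end{equation}

For $w=1$ we have $E_R=-\theta/2$, and level matching is no restriction. Suppose that $g$ is
outer. The covering radius of $E_8$ is 1 \cite{CS}, so (\ref{outerp}) contains a vector with
$p^2\le\frac12$. It has $E_L\le\frac14+\frac12+\frac18-1<0$. Hence $g$ must be inner, and
\begin{equation}
(P+V)^2\ge2-\tau\qquad\mbox{for all }P\in\Lambda .
\label{C1}
\end{equation}

For $w=2$ and $\theta<1$ we have $\epsilon=1-2\vartheta$. Without oscillators,
\begin{equation}
E_R=-\vartheta,\qquad E_L=\tfrac12p^2-1+\vartheta-2\vartheta^2,
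\end{equation}
and (\ref{LM}) requires $P^2/2$ to be odd. If $P^2/2$ is even, we can satisfy (\ref{LM}) by
adding one oscillator of frequency $\epsilon$, either left-moving or right-moving, since each
changes the right-hand side by $\pm1$. At $\theta=\frac12$ we use a unit of orbital angular
momentum instead. With the right-moving oscillator, $E_R=1-3\vartheta$. We obtain
\begin{align}
(P+2V)^2&\ge2-2\vartheta+4\vartheta^2 &&\mbox{if $P^2/2$ is odd, or if $\vartheta>\frac13$},
\label{C2}\\
(P+2V)^2&\ge2\vartheta+4\vartheta^2 &&\mbox{if $P^2/2$ is even}.
\label{C3}
\end{align}

These inequalities are solved in appendix B. For $\theta=1$, (\ref{C1}) forces $V=\delta$. For
$\theta<1$ there is no solution in the $SO(32)$ theory. In the $E_8\times E_8$ theory one must
have $\vartheta=\frac13$ and, up to equivalence,
\begin{equation}
V=(W_0;W),\qquad W\in\{W_0,W_+,W_-\},\qquad W_\pm=\tfrac1{12}\left(11,(-1)^6,\mp1\right).
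\label{cand}
\end{equation}

The value $\theta=\frac13$ is excluded by $w=3$. In that sector $E_R=-\frac12$. Since
$3W_0\in E_8$, there is a vector with $p^2\le1$, for which $E_L\le-\frac12$, and (\ref{LM}) can
be satisfied by a choice of the orbital angular momentum. Only $\theta=\frac23$ remains.

\subsection{All winding numbers}

We now check that the remaining candidates have no tachyon in any sector. For $\theta=1$ and
$V=\delta$ this is immediate: $E_R\ge0$ for even $w$, and $E_L\ge0$ for odd $w$.

Let $\theta=\frac23$. If $3$ divides $w$, then $E_R\ge0$. Otherwise, by (\ref{neg}), the only
negative value of $E_R$ is $-\frac13$. Write $p=(p_1;p_2)$. Each of $W_0,W_\pm$ has norm
$\frac89$ and inner product at most 1 with every root, so it is a shortest vector in its class
modulo $E_8$. Since $3W_0\in E_8$, we have $p_1^2\in\frac89+\frac23\Z_{\ge0}$, and
\begin{equation}
E_L\in\tfrac12p_2^2-\tfrac49+\tfrac13\Z_{\ge0}.
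\end{equation}
Thus $E_L<0$ requires $p_2^2<\frac89$. For $W=W_0$ this never happens.

For the other two cases write $W_\pm=e_1-c_\pm/6$, where $e_1=(1,0^7)$ and
$c_\pm=\frac12(1^7,\pm1)$. The vectors $2e_1$, $c_+$ and $c_--e_1$ lie in $E_8$. The twist has
order $N=6$ for $W_+$ and $N=12$ for $W_-$, and $k=\frac23N^2$ is a multiple of $N$. Modulo
$E_8$,
\begin{equation}
2W_\pm\equiv-c_\pm/3,\qquad 4W_-\equiv-W_0,\qquad 5W_-\equiv c_-/6 .
\end{equation}
By the triangle inequality, all other vectors in the classes of $c_\pm/3$ and $c_-/6$ have norm
at least $\frac89$. There are two cases left.

\vspace{2mm}
(i) $W=W_-$, $w\equiv\pm5$ mod 12, $p_2^2=\frac1{18}$. The negative values of $E_L$ are
$-\frac5{12}$ and $-\frac1{12}$, which require $w\nu=-\frac1{12}$ or $\frac14$. This is
impossible, since $|w|\ge5$ and $\nu\in\frac1{12}\Z$ by (\ref{nuset}).

(ii) $W=W_\pm$, $w\equiv\pm2$ mod $N$, $p_2^2=\frac29$. The only negative value is
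$E_L=-\frac13$, with $p_1^2=\frac89$ and no oscillators, and it requires $\nu=0$. The spectrum at
$\nu=0$ is periodic in $w$ with period $N$, and symmetric under $w\to-w$. So we may take $w=2$.
Then $P=(p_1-2W_0;-2e_1)$ and
\begin{equation}
P^2=12-2(p_1+W_0)^2\in4\Z,
\end{equation}
because $p_1+W_0\in E_8$. But a state without oscillators needs $P^2/2$ odd. This state is not
physical.
\vspace{2mm}

Therefore {\it the non-supersymmetric Melvin backgrounds which are tachyon-free at every radius
are exactly the following five}:
\begin{equation}
\begin{array}{c|c|c|c|c}
\mbox{theory}&qR&V&\mbox{order}&R\to0\\ \hline
SO(32)&1&\delta&2&SO(16)\times SO(16)\mbox{ theory}\\
E_8\times E_8&1&\delta&2&SO(16)\times SO(16)\mbox{ theory}\\
E_8\times E_8&2/3&(W_0;W_0)&3&SU(9)\times SU(9)\mbox{ cone}\\
E_8\times E_8&2/3&(W_0;W_+)&6&SU(9)\times SU(9)\mbox{ cone}\\
E_8\times E_8&2/3&(W_0;W_-)&12&SU(9)\times SU(9)\mbox{ cone}
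\end{array}
\label{five}
\end{equation}
The limits in the last three rows follow from section 5, since they are tachyon-free and not
flat. The three twists are inequivalent, as their orders differ.

The first two rows are known interpolating models \cite{IT,Blum}, and the third is the freely
acting version of the twist in \cite{FH}. We have not found the last two in the literature. In
these the Wilson line leaves only $SU(9)\times SU(8)\times U(1)$ unbroken, and the missing gauge
bosons of the second $SU(9)$ are winding states.

\section{Discussion}

We have determined the small radius limits of the heterotic Melvin backgrounds with twists of
finite order, the tachyon-free ones among these limits, and the backgrounds which have no
tachyon at any radius. The last are isolated. Any small change of $qR$, or of the conjugacy class
of the holonomy, in (\ref{five}) produces a tachyon at some radius.

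In the picture of \cite{Suyama}, the non-supersymmetric theories decay into supersymmetric ones.
Our results say for which twists such a decay can never be started by a tree-level tachyon. They
do not show that the five backgrounds are stable. These have massless scalars, whose one-loop
potential we have not computed, and they may also decay non-perturbatively.

Two classification problems remain open. For a twist of infinite order, we have shown that a
non-supersymmetric background has a tachyon at some radius, but not whether tachyons occur at
arbitrarily small radii. Also, we have rotated only one plane. With two planes, supersymmetric
cones exist for every $N$, and it would be interesting to know whether the tachyon-free
non-supersymmetric ones are finite in number.

\appendix

\section{Positions of the $j$-axis}

Use coordinates $(z_0;z_1,\cdots,z_{16})\in\Z^{17}$ on $I_{16,1}$, with norm
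$-z_0^2+\sum z_i^2$. Then
\begin{equation}
j=tz_0-\sum_{i=1}^{16}x_iz_i,\qquad \cN\equiv t^2-\sum_{i=1}^{16}x_i^2=1,\qquad t>0 .
\end{equation}
Put $S=4t-\sum_{i=1}^{16}x_i$ and $x_0=x_{16}+S$, and consider the twenty linear functions
\begin{align}
&y_i=x_i-x_{i+1}\qquad(i=0,\cdots,15),\nonumber\\
&\lambda=t-x_1-x_2-x_3,\qquad \lambda'=3t-(x_1+\cdots+x_{11}),\label{roots}\\
&\mu=6t-2(x_1+\cdots+x_7)-(x_8+\cdots+x_{16}),\qquad \mu'=x_{16}.\nonumber
\end{align}
They are the values of $j$ on twenty vectors which generate the lattice. Those giving $\mu$ and
$\mu'$ have norm 1, and the others have norm 2. In the Coxeter diagram the $y_i$ form a cycle,
and $\lambda,\mu,\lambda',\mu'$ are attached to $y_3,y_7,y_{11},y_{15}$, respectively.

We use the following theorem of Vinberg \cite{Vinberg}. The cone $C$ on which the functions
(\ref{roots}) are non-negative defines a fundamental polyhedron of the reflection group of
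$I_{16,1}$. This polyhedron has finite volume, so that $C$ lies in the closed forward light cone.

We may therefore take $(t;x)\in C$. The sum $S=\sum y_i$ is the value of $j$ on the null vector
$(4;1^{16})$. If there are no vectors of type (a) or (b), then $(t;x)$ lies in the polyhedron
\begin{equation}
{\cal P}:\qquad y_i\ge0,\qquad\lambda,\lambda'\ge0,\qquad\mu,\mu'\ge1,\qquad S\ge\tfrac43 .
\end{equation}
We now regard $\cN$ as a function on ${\cal P}$. Every point of ${\cal P}$ is a convex
combination of vertices plus an element of $C$. If $\cN\ge1$ at every vertex, the reversed
triangle inequality gives $\cN>1$ at every point which is not a vertex. So it is enough to
examine the vertices.

\subsection{An expression for the norm}

Divide $x_0,\cdots,x_{15}$ into four consecutive blocks of four, with mean values
$m_0,\cdots,m_3$. Their sum is $t$. Let $\Xi$ be the sum of the squared deviations of these
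sixteen numbers from the means of their blocks, and define
\begin{equation}
A=m_0-m_1,\qquad B=m_1-m_2,\qquad A'=m_2-m_3,\qquad B'=m_3-m_0+S .
\end{equation}
Equivalently $A=\sum_{|i|\le3}(1-|i|/4)\,y_{3+i}$, with indices modulo 16, and $B,A',B'$ are the
same sums centered at $7,11,15$. With $\Delta=B-B'$ and $c=(\mu+\mu')/2$, direct substitution
gives
\begin{align}
&S=A+A'+B+B',\quad \lambda=c-2A,\quad \lambda'=c-2A',\quad \mu=c-\Delta,\quad \mu'=c+\Delta,
\nonumber\\
&\cN=2cS-2A^2-2A'^2-\Delta^2-\Xi .\label{N}
\end{align}
The $y_i$ and $c$ are independent coordinates. The diagram symmetries $i\to14-i$ and $i\to6-i$
are lattice automorphisms, and they allow us to assume $A\ge A'$ and $B\ge B'$.

In block $q$, let $a_q$ be the distance from $m_q$ to the end of the block next to node 3 or 11,
and $b_q$ the distance to the other end. Then
\begin{equation}
A=y_3+a_0+a_1,\quad A'=y_{11}+a_2+a_3,\quad B=y_7+b_1+b_2,\quad B'=y_{15}+b_3+b_0 .
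\end{equation}
Four numbers $\xi\in[-b,a]$ with zero sum satisfy $\sum(a-\xi)(\xi+b)\ge0$, that is,
$\sum\xi^2\le4ab$. Equality holds only if each of them is at an endpoint. Hence
\begin{equation}
\Xi\le4\sum_qa_qb_q\le4A\max(b_0,b_1)+4A'\max(b_2,b_3)\le4(AB+A'B').
\end{equation}
Inserting this in (\ref{N}), and using $2B=S-\mu+\frac12(\lambda+\lambda')$, we obtain
\begin{equation}
\cN\ge\mu\mu'+(S-\mu)(\lambda+\lambda')+\lambda\lambda'-2\Delta\lambda' .
\label{F}
\end{equation}

\subsection{The vertices}

(i) $\lambda=\lambda'=0$.

\vspace{2mm}
Here (\ref{F}) gives $\cN\ge\mu\mu'\ge1$. Suppose $\cN=1$. Then $c=1$, $A=A'=\frac12$,
$B=B'=\frac12(S-1)>0$, and equality holds throughout
$\Xi\le4\sum a_qb_q\le2\sum b_q\le2(B+B')$. So $y_7=y_{15}=0$, and every non-constant block has
$a_q=\frac12$ and only one non-zero gap. At most one of the blocks $0,1$ is non-constant, and at
most one of the blocks $2,3$. Since $B=B'>0$, the non-constant blocks are opposite and have equal
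$b_q$. Up to symmetry, the non-zero $y_i$ are
\begin{equation}
y_4=y_{12}=\tfrac23,\qquad\mbox{or}\qquad y_5=y_{13}=1,\qquad\mbox{or}\qquad y_6=y_{14}=2 .
\label{sol}
\end{equation}

\vspace{2mm}
\noindent(ii) $\mu=\mu'=1$.

\vspace{2mm}
Here $\Delta=0$, and (\ref{F}) gives $\cN>1$ unless we are in case (i).

\vspace{2mm}
At any other vertex, the only equalities which can hold besides $y_i=0$ are
\begin{equation}
\lambda=0,\qquad\mu=1,\qquad S=\tfrac43 .
\label{tight}
\end{equation}
A vertex needs seventeen equalities. So either one $y_i$ is non-zero and at least two of
(\ref{tight}) hold, or two $y_i$ are non-zero and all three hold.

\vspace{2mm}
\noindent(iii) One non-zero $y_i$.

\vspace{2mm}
Since $A\ge A'$ and $B\ge B'$, it is $y_{3+i}=S$ with $0\le i\le4$. Then $A=(1-i/4)S$,
$\Delta=iS/4$ and $\Xi=4A\Delta$, so that
\begin{equation}
\cN=2S(c-S)+\Delta^2,\qquad c\ge\max(2A,1+\Delta).
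\end{equation}
For $i=0,1$ we have $c\ge\frac32S$ and $\cN\ge S^2>1$. For $i=3,4$ we have $\lambda>0$, hence
$\mu=1$ and $S=\frac43$. Then $c-S=1-A\ge\frac23$ and $\cN>1$. For $i=2$ we have
$\cN\ge\max(\frac14S^2,\,2S-\frac34S^2)\ge1$, and $\cN=1$ only for
\begin{equation}
y_5=2,\qquad(\lambda,\lambda',\mu,\mu')=(0,2,1,3).
\label{sol4}
\end{equation}

\vspace{2mm}
\noindent(iv) Two non-zero $y_i$.

\vspace{2mm}
Now $c=2A=1+\Delta$, $S=\frac43$ and $0<\lambda'\le1+\Delta$. The bound (\ref{F}) reads
\begin{equation}
\cN-1\ge2\Delta+\left(\tfrac13-2\Delta\right)\lambda' .
\end{equation}
The right-hand side is non-negative at $\lambda'=0$, and equals $\frac13(1-2\Delta)(1+3\Delta)$
at $\lambda'=1+\Delta$. So $\cN>1$ for $\Delta<\frac12$.

Let $\Delta\ge\frac12$. From $A'+2B'=\frac56-\frac32\Delta$ we get $\Delta\le\frac59$ and
$A'\le\frac1{12}$. Call the two non-zero gaps $y$ and $y'$. They satisfy $4(2A-\Delta)-3S=0$.
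In this equation the coefficient of each $y_i$ is an integer between $-7$ and $5$, and it
vanishes only for $i=11$. Therefore $\frac17\le y/y'\le7$, and
$yy'\ge\frac7{64}S^2=\frac7{36}$.

A block with gaps $g_1,g_2,g_3$ contributes
$\frac34(g_1^2+g_3^2)+g_2^2+g_1g_2+g_2g_3+\frac12g_1g_3$ to $\Xi$. So
$\Xi\le S^2-yy'\le\frac{19}{12}$, and (\ref{N}) gives
\begin{equation}
\cN\ge\frac{13}6+\frac53\Delta-\frac32\Delta^2-\frac1{72}-\frac{19}{12}\ge\frac{37}{36}>1 ,
\end{equation}
where the minimum on $[\frac12,\frac59]$ is attained at $\Delta=\frac12$.

\vspace{2mm}
The only points of ${\cal P}$ with $\cN=1$ are thus (\ref{sol}) and (\ref{sol4}), up to symmetry.
For the last three, all the functions (\ref{roots}) are integers. The first is
\begin{equation}
(t;x)=\left(7;\,(\tfrac73)^4,(\tfrac53)^8,1^4\right).
\end{equation}
Here the values of $j$ generate $\frac13\Z$. The functions which vanish form the two $A_8$ chains
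$y_5,\cdots,y_{11},\lambda'$ and $y_{13},y_{14},y_{15},y_0,\cdots,y_3,\lambda$. This is the
statement used in section 5.1.

\section{Wilson lines allowed by $w=1,2$}

Call $u\in{\bf R}^8$ dominant if $u_1\ge\cdots\ge u_7\ge|u_8|$, and write
\begin{equation}
a=u_1,\qquad\rho=u_1+u_2,\qquad\Sigma=u_1+\cdots+u_8 .
\end{equation}
Primes denote the same quantities for a second vector $u'$. Using the affine Weyl group, we
can bring the Wilson line to the form
\begin{align}
E_8\times E_8:&\quad V=(e_1-u;\,e_1-u'),&&\Sigma,\Sigma'\le1,\\
SO(32):&\quad V=(\tfrac12-u_8,\cdots,\tfrac12-u_1,\,u'_1,\cdots,u'_8),&&a+a'\le\tfrac12,
\end{align}
with $u$ and $u'$ dominant. In both cases $V=\delta-U$, where $U^2=u^2+u'^2$.

We use (\ref{C2}) and (\ref{C3}) for $P=-2\delta$, which has $P^2/2$ even, and for
$P=-2\delta+\alpha$ with $\alpha$ a root of $SO(16)\times SO(16)$, which has $P^2/2$ odd. For
$\theta<1$ they give
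\begin{align}
&U^2\ge\tfrac12\vartheta+\vartheta^2,\label{D1}\\
&\rho,\rho'\le b\equiv U^2+\tfrac12\vartheta-\vartheta^2,\label{D2}\\
&U^2\ge\tfrac12-\tfrac12\vartheta+\vartheta^2>\tfrac49\qquad\mbox{if }\vartheta>\tfrac13 .
\label{D3}
\end{align}

\subsection{Bounds on a dominant vector}

If $u$ is dominant and $\Sigma\le\kappa$, then
\begin{align}
&u^2\le8a^2,\qquad u^2\le2\rho^2,\label{B1}\\
&u^2\le\max\left(\kappa a,\tfrac29\kappa^2\right),\label{B2}\\
&u^2\le\kappa a+\tfrac1{18}\kappa^2,\qquad u^2\le\tfrac43\kappa a,\label{B3}\\
&u^2\le b^2\qquad\mbox{if }\rho\le b\mbox{ and }\kappa\le\tfrac32b .\label{B4}
\end{align}

The bounds (\ref{B1}) follow from $u^2\le u_1^2+7u_2^2$. For the others, note that
$u_1+\cdots+u_6\le\kappa$, since $u_7+u_8\ge0$.

In (\ref{B2}) and (\ref{B3}) we may set $\kappa=1$. For $a\le\frac16$ they follow from
$u^2\le8a^2$. Let $a\ge\frac16$ and $x=u_6$, so that $0\le x\le\frac15(1-a)$. Summing
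$u_i^2\le(a+x)u_i-ax$ over $i\le6$ gives $u^2\le a+x-6ax+2x^2$. This is convex in $x$, so
\begin{equation}
u^2\le\max\left(a,\ a^2+\tfrac7{25}(1-a)^2\right).
\end{equation}
The second entry is convex in $a$. It equals $\frac29$ at $a=\frac16$, and it equals $a$ at
$a=\frac7{32}<\frac29$ and at $a=1$. This proves (\ref{B2}), which implies (\ref{B3}) for
$a\ge\frac16$.

For (\ref{B4}), use $u_1^2+u_2^2\le\rho^2-\rho u_2$ and
$u_3+\cdots+u_7+|u_8|\le\frac32(\kappa-\rho)$. Since $0\le u_2\le\rho/2$,
\begin{equation}
u^2\le\rho^2+u_2\left(\tfrac32\kappa-\tfrac52\rho\right)
\le\max\left(\rho^2,\ \tfrac98b\rho-\tfrac14\rho^2\right)\le b^2 .
\end{equation}

\subsection{The $SO(32)$ theory}

The condition (\ref{C1}) for $P=0$ and for $P=-((\frac12)^{16})$ reads
\begin{equation}
\Sigma,\Sigma'\le\kappa\equiv\tau+U^2 .
\end{equation}
From (\ref{B3}) and $a+a'\le\frac12$,
\begin{equation}
U^2\le\tfrac23\kappa,\qquad U^2\le\tfrac12\kappa+\tfrac19\kappa^2 .
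\label{so}
\end{equation}
The first inequality gives $\kappa\le3\tau\le\frac34$. For $\theta=1$ we have $\tau=0$, and so
$V=\delta$.

Let $\theta<1$. The second inequality gives $U^2\le\frac7{16}<\frac49$, so that
$\vartheta\le\frac13$ by (\ref{D3}). It also gives
$\frac12\kappa-\frac19\kappa^2\le\tau\le\frac29$, whence $\kappa\le\frac12$.

Put $z=U^2-\vartheta^2$. Then $\kappa=z+\vartheta$ and $b=z+\frac12\vartheta$. By (\ref{D1}) we
have $z\ge\frac12\vartheta$, which is the condition $\kappa\le\frac32b$. So (\ref{D2}) and
(\ref{B4}) imply
\begin{equation}
z+\vartheta^2=U^2\le2b^2=2z\kappa+\tfrac12\vartheta^2\le z+\tfrac12\vartheta^2 .
\end{equation}
This is impossible, since $\vartheta>0$.

\subsection{The $E_8\times E_8$ theory}

Put $X=2a-u^2$ and $X'=2a'-u'^2$. The condition (\ref{C1}) for $P=0$ reads
\begin{equation}
X+X'\le\tau .
\end{equation}
The bounds (\ref{B1})--(\ref{B3}) with $\kappa=1$ have the following consequences.

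\begin{enumerate}
\item If $a<\frac1{12}$, then $X\ge2a-8a^2\ge2u^2$.

\item If $a\ge\frac1{12}$, then $X\ge\frac19$. This follows from $X\ge2a-8a^2$ for $a\le\frac16$,
and from $X\ge\min(a,2a-\frac29)$ for $a>\frac16$. Equality requires $u^2=8a^2$ with
$a=\frac1{12}$ or $\frac16$. In view of $\Sigma\le1$, this means $e_1-u=W_\pm$, with
$u^2=\frac1{18}$, or $e_1-u=W_0$, with $u^2=\frac29$.

\item We always have $u^2\le X+\frac19$. If $u^2>\frac29$, then $u^2\le a$, and hence $u^2\le X$.
\end{enumerate}

For $\theta=1$, the first two statements give $U=0$, that is, $V=\delta$.

If $\vartheta>\frac13$, then by (\ref{D3}) one of $u^2,u'^2$ exceeds $\frac29$. The third
statement gives $U^2\le\tau+\frac19<\frac49$, a contradiction.

It remains to consider $0<\vartheta\le\frac13$, for which $\tau\le\frac29$. We may assume
$a\ge a'$.

\vspace{2mm}
\noindent(i) $a<\frac1{12}$.

\vspace{2mm}
Then $U^2\le\frac12\tau$, which contradicts (\ref{D1}).

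\vspace{2mm}
\noindent(ii) $a'<\frac1{12}\le a$.

\vspace{2mm}
We have
\begin{equation}
2a'-8a'^2\le X'\le\tau-\tfrac19\le\tfrac12\tau=2(\vartheta/4)-8(\vartheta/4)^2 .
\end{equation}
The function $2x-8x^2$ increases on $[0,\frac1{12}]$, so $a'\le\vartheta/4$. Thus
$u'^2\le\frac12\vartheta^2$, and the inequality is strict if $\vartheta=\frac13$. Now (\ref{D1})
and (\ref{D2}) give
\begin{equation}
\rho-u^2\le\tfrac12\tau<u^2,\qquad\rho-u^2<\tfrac19 .
\label{last}
\end{equation}
The first of these implies $\rho<2u^2\le4\rho^2$, so $\rho>\frac14$. Since $X\le\frac29$, the
third statement above gives $u^2\le\frac29$. But for $\rho>\frac14$,
\begin{equation}
\rho-u^2\ge\rho-\min\left(2\rho^2,\tfrac29\right)\ge\tfrac19,
\end{equation}
which contradicts (\ref{last}).

\vspace{2mm}
\noindent(iii) $a'\ge\frac1{12}$.

\vspace{2mm}
Then $X=X'=\frac19$ and $\vartheta=\frac13$, and each half of $V$ is $W_0$ or $W_\pm$. The
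condition (\ref{D1}) becomes $U^2\ge\frac5{18}$, so at least one of them is $W_0$. These are the
Wilson lines (\ref{cand}).

\begin{thebibliography}{99}

\bibitem{RT}
J.G.Russo, A.A.Tseytlin, {\it Magnetic Flux Tube Models in Superstring Theory},
Nucl. Phys. {\bf B461} (1996) 131, hep-th/9508068.

\bibitem{CG}
M.S.Costa, M.Gutperle, {\it The Kaluza-Klein Melvin Solution in M-theory},
JHEP {\bf 0103} (2001) 027, hep-th/0012072;

M.Gutperle, A.Strominger, {\it Fluxbranes in String Theory},
JHEP {\bf 0106} (2001) 035, hep-th/0104136.

\bibitem{Suyama}
T.Suyama, {\it Melvin Background in Heterotic Theories}, hep-th/0107116.

\bibitem{DH}
L.J.Dixon, J.A.Harvey, {\it String Theories in Ten Dimensions Without Spacetime Supersymmetry},
Nucl. Phys. {\bf B274} (1986) 93;

L.Alvarez-Gaum\'e, P.Ginsparg, G.Moore, C.Vafa, {\it An $O(16)\times O(16)$ Heterotic String},
Phys. Lett. {\bf B171} (1986) 155.

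\bibitem{list}
H.Kawai, D.C.Lewellen, S.-H.H.Tye, {\it Classification of Closed-fermionic-string Models},
Phys. Rev. {\bf D34} (1986) 3794;

P.Boyle Smith, Y.-H.Lin, Y.Tachikawa, Y.Zheng,
{\it Classification of Chiral Fermionic CFTs of Central Charge $\le16$}, arXiv:2303.16917.

\bibitem{IT}
H.Itoyama, T.R.Taylor, {\it Supersymmetry Restoration in the Compactified
$O(16)\times O(16)'$ Heterotic String Theory}, Phys. Lett. {\bf B186} (1987) 129;

P.Ginsparg, C.Vafa, {\it Toroidal Compactification of Non-supersymmetric Heterotic Strings},
Nucl. Phys. {\bf B289} (1987) 414.

\bibitem{Blum}
J.D.Blum, K.R.Dienes, {\it Strong/Weak Coupling Duality Relations for Non-Supersymmetric String
Theories}, Nucl. Phys. {\bf B516} (1998) 83, hep-th/9707160.

\bibitem{Fraiman}
B.Fraiman, M.Gra\~na, H.Parra De Freitas, S.Sethi,
{\it Non-supersymmetric Heterotic Strings on a Circle}, JHEP {\bf 12} (2024) 082,
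arXiv:2307.13745.

\bibitem{Honda}
Y.Honda, J.Kaidi, Y.Koga, Y.Liu, {\it Maximal Enhancements in Eight-Dimensional
Non-Supersymmetric Heterotic Strings}, arXiv:2608.19166.

\bibitem{reduced}
S.Nakajima, {\it New Non-supersymmetric Heterotic String Theory with Reduced Rank and
Exponential Suppression of the Cosmological Constant}, arXiv:2303.04489;

H.Parra De Freitas, {\it Non-supersymmetric Heterotic Strings and Chiral CFTs},
arXiv:2402.15562;

Y.Hamada, A.Ishige, {\it Investigating 9d/8d Non-supersymmetric Branes and Theories from
Supersymmetric Heterotic Strings}, JHEP {\bf 01} (2025) 141, arXiv:2409.04770.

\bibitem{TU}
T.Takayanagi, T.Uesugi, {\it Orbifolds as Melvin Geometry}, hep-th/0110099.

\bibitem{Suyama2}
T.Suyama, {\it Charged Tachyons and Gauge Symmetry Breaking}, hep-th/0112101.

\bibitem{cones}
D.A.Lowe, A.Strominger, {\it Strings Near a Rindler or Black Hole Horizon}, hep-th/9410215;

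A.Basu, {\it Localized Tachyons and the $g_{cl}$ Conjecture}, hep-th/0204247;

A.Dabholkar, U.Moitra, {\it Heterotic Strings and Quantum Entanglement}, arXiv:2407.17553.

\bibitem{FH}
A.Font, A.Hern\'andez, {\it Non-Supersymmetric Orbifolds}, hep-th/0202057.

\bibitem{DHVW}
L.Dixon, J.A.Harvey, C.Vafa, E.Witten, {\it Strings on Orbifolds II},
Nucl. Phys. {\bf B274} (1986) 285;

C.Vafa, {\it Modular Invariance and Discrete Torsion on Orbifolds},
Nucl. Phys. {\bf B273} (1986) 592.

\bibitem{NSW}
K.S.Narain, M.H.Sarmadi, E.Witten, {\it A Note on Toroidal Compactification of Heterotic String
Theory}, Nucl. Phys. {\bf B279} (1987) 369.

\bibitem{CP}
S.Chaudhuri, J.Polchinski, {\it Moduli Space of CHL Strings},
Phys. Rev. {\bf D52} (1995) 7168, hep-th/9506048.

\bibitem{CS}
J.H.Conway, N.J.A.Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer (1999).

\bibitem{Vinberg}
\`E.B.Vinberg, {\it On Groups of Unit Elements of Certain Quadratic Forms},
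Math. USSR-Sb. {\bf 16} (1972) 17.

\bibitem{Parra}
H.Parra De Freitas, {\it T-duality for Non-critical Heterotic Strings}, arXiv:2407.12923.

\bibitem{DM}
C.Dong, G.Mason, {\it Holomorphic Vertex Operator Algebras of Small Central Charge},
Pacific J. Math. {\bf 213} (2004) 253.

\bibitem{AW}
J.J.Atick, E.Witten, {\it The Hagedorn Transition and the Number of Degrees of Freedom of String
Theory}, Nucl. Phys. {\bf B310} (1988) 291.

\end{thebibliography}
\end{document}
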